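\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\T}{\mathbb T}

\title[The optimal exponent for determining modes]
{The optimal exponent in estimates for the number of determining modes
for the damped-driven 2D Navier--Stokes equations}
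\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\footnotesize
{\bfseries Abstract.}
We estimate the number of determining modes for the two-dimensional
Navier--Stokes system with damping $\mu\ge0$ from above and from below.
The upper bounds, which also hold for nodes, are linear in a Grashof-type
number $G$ that is finite for every square integrable force. They contain
the estimate of Ilyin and Titi, which requires a force with bounded curl,
and the estimate of Jones and Titi. On the square torus the exponent one is
optimal: for every $\ve>0$ and every $G\ge C_\ve(1+\mu L^2/\nu)$ there is a
time-periodic force with two distinct solutions whose first
$c_\ve G^{1-\ve}$ Fourier modes coincide at all times. In particular,
without damping the Jones--Titi exponent cannot be lowered to the exponent
$2/3$ of the attractor dimension, or to any other number less than one.
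\par}
\end{quote}

\section{Introduction}

The subject of this paper is the number of determining modes \cite{FP} and
nodes \cite{FT} for the two-dimensional system
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u=\nu\Delta u-\mu u-\nabla p+f,\qquad \dv u=0.
\end{equation}
Here $\mu\ge0$ is the coefficient of Rayleigh friction, and $f=f(x,t)$. On
the torus $[0,L]^2$ the known bounds for both numbers are of order
\begin{equation}\label{known}
\frac{L^2}{\nu^2}\limsup_{t\to\infty}\|f\|_{L_2}\quad(\mu=0),\qquad
\frac{L^2}{\mu\nu}\limsup_{t\to\infty}\|\rot f\|_{L_\infty}\quad(\mu>0).
\end{equation}
The first expression is the Grashof number, and that bound is due to Jones
and Titi \cite{JT}. The second is the main result of Ilyin and Titi
\cite[Theorem 3.1]{IT}. It agrees with the sharp estimate for the dimension
of the attractor \cite{IMT}, and the same small scale appears, up to a
logarithm, in the radius of analyticity \cite{IT2}.

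Without damping the attractor dimension has, up to a logarithm, the
smaller exponent $2/3$; see \cite{CFT}, \cite{Liu}, and \cite{KISZ} for
recent lower bounds. Cheskidov and Dai \cite{CD} conjectured this exponent
for the determining modes of turbulent flows and proved it for
non-intermittent solutions. They left open whether it holds for all
solutions, or whether the Jones--Titi bound is optimal.

The paper is arranged as follows. In section~\ref{S:upper} we replace both
quantities in \eqref{known} by a single number $G$, see \eqref{G}, which
exceeds neither of them. We bound the number of determining modes and nodes
by $G$, with the constants of \cite{IT} and without assuming that $\rot f$
is bounded (Theorem~\ref{T:upper}). The proof is a short interpolation
between the arguments of \cite{JT} and \cite{IT}.

Sections~\ref{S:corr} and~\ref{S:lower} contain the main work. They show that
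the least number $m_*$ of modes that is determining on $[0,L]^2$ for all
forces with $G(f)\le G$ satisfies
$$
c_\ve G^{1-\ve}\le m_*\le\pi^{-2}G\qquad\text{whenever}\quad
G\ge C_\ve(1+\mu L^2/\nu)
$$
(Theorem~\ref{T:lower}). For $\mu=0$ this answers the question from
\cite{CD} in the class of time-dependent forces, for which the estimates of
\cite{JT}, \cite{IT}, \cite{CD} are stated. What remains open is listed in
Remark~\ref{R:open}. The Appendix in section~\ref{S:app} contains the
auxiliary inequalities.

Several ingredients are borrowed. Producing two solutions with one force
from a solution of the linearized equation is a device going back to
Golovkin \cite{Gol}. In section~\ref{S:corr} an error is cancelled by the
stress of fast oscillations, as in convex integration \cite{DS}; the stress
comes from the anisotropic kinetic alpha effect of Frisch, She and Sulem
\cite{FSS}. In section~\ref{S:lower} each wave is cut off where another one
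dominates it, as in Meshkov's examples \cite{Mesh}.

\section{Upper bounds for the number of determining modes and nodes}
\label{S:upper}

Let $\Omega$ be either the torus $[0,L/\gamma]\times[0,L]$, $\gamma\le1$,
with all fields of zero mean, or a bounded simply connected $C^2$ domain with
the stress-free conditions $u\cdot n=\rot u=0$ on $\partial\Omega$. In both
cases $\vphi=\rot u$ satisfies
\begin{equation}\label{vort}
\partial_t\vphi+u\cdot\nabla\vphi+\mu\vphi-\nu\Delta\vphi=\rot f,
\end{equation}
and the Stokes eigenvalues $\lambda_j$ are those of the scalar periodic or
Dirichlet Laplacian. We write $\|\cdot\|=\|\cdot\|_{L_2}$ and
$\nabla^\perp=(-\partial_2,\partial_1)$. All forces belong to
$L_\infty(0,\infty;L_2)$.

\begin{definition}
The first $m$ modes are \emph{determining} for the force $f$ if the following
holds. Whenever $u$ and $v$ solve \eqref{NS} with forces $f$ and $g$, and
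both $\|f-g\|$ and the projection of $u-v$ on the first $m$ Stokes
eigenfunctions tend to zero as $t\to\infty$, then $\|u-v\|\to0$. For
\emph{determining nodes} $x^1,\dots,x^N$ the projection is replaced by
$\eta(u-v)=\max_j|(u-v)(x^j)|$.
\end{definition}

Let $c_\Omega$ be the best constant in the Agmon inequality
$\|\chi\|_\infty\le c_\Omega\|\chi\|^{1/2}\|\Delta\chi\|^{1/2}$. On the torus
$c_\Omega\le(\gamma\pi)^{-1/2}$, and the same constant serves for vector
fields \cite[section 4]{IT}. In a domain $c_\Omega\le\pi^{-1/2}$ by
Lemma~\ref{L:Agmon}. For a decomposition $f=f_1+f_2$ put
$\mathbf f_1=\limsup_{t\to\infty}\|f_1\|$ and
$\mathbf F_2=\limsup_{t\to\infty}\|\rot f_2\|_\infty$, and define
\begin{equation}\label{G}
\cN(f)=\inf_{f=f_1+f_2}\Bigl(c_\Omega\frac{\mathbf f_1}{\nu^2}
+\frac{\mathbf F_2}{\mu\nu}\Bigr),\qquad G(f)=\cN(f)\,|\Omega|.
\end{equation}
If $\mu=0$, we take $f_2=0$ and omit the second term.

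We use the following form of Gronwall's lemma.

\begin{lemma}[{\cite{JT}, \cite[Lemma 2.1]{IT}}]\label{L:Gron}
Let $\xi\ge0$ be absolutely continuous and $\xi'+\alpha\xi\le\beta$. Suppose
that for some $T$ the means over $[t,t+T]$ behave as follows as
$t\to\infty$: those of $\alpha$ have a positive lower limit, those of
$\alpha^-$ are bounded, and those of $\beta^+$ tend to zero. Then
$\xi(t)\to0$.
\end{lemma}

\begin{lemma}\label{L:split}
For large $t$ we have $\rot u=\vphi_1+\vphi_2$, where
$$
\limsup_{t\to\infty}\frac1T\int_t^{t+T}\|\nabla\vphi_1\|^2
\le\frac{\mathbf f_1^2}{\nu^2}+O(T^{-1}),\qquad
\limsup_{t\to\infty}\|\vphi_2\|_\infty\le\frac{\mathbf F_2}\mu .
$$
\end{lemma}

\begin{proof}
Regard \eqref{vort} as a linear equation with given $u$. Let $\vphi_2$ be its
solution with right-hand side $\rot f_2$ and zero data at a large time $t_0$.
The maximum principle gives the second bound. For $\vphi_1=\vphi-\vphi_2$ we
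have
$\partial_t\|\vphi_1\|^2+\nu\|\nabla\vphi_1\|^2\le\nu^{-1}\|f_1\|^2$.
Thus $\|\vphi_1\|$ is bounded by the Poincar\'e inequality, and integration in
time gives the first bound.
\end{proof}

Fix a decomposition, and let $\cN'$ be the corresponding sum in \eqref{G}. Put
$w=u-v=\nabla^\perp\chi$ and $\omega=\rot w$. Then
$$
\partial_t\omega+v\cdot\nabla\omega+w\cdot\nabla\vphi+\mu\omega-\nu\Delta\omega
=\rot(f-g).
$$
Writing $o(1)$ for quantities that vanish as $t\to\infty$, we obtain
\begin{multline}\label{energy}
\tfrac12\partial_t\|\omega\|^2+\nu\|\nabla\omega\|^2+\mu\|\omega\|^2\\
\le|(w\cdot\nabla\vphi_1,\omega)|
+\|\vphi_2\|_\infty\|w\|\|\nabla\omega\|+o(1)\|\nabla\omega\|.
\end{multline}

\subsection*{Determining modes}
Let $\lambda=\lambda_{m+1}$. If the first $m$ modes of $w$ tend to zero, then
\begin{gather*}
\|w\|\le\lambda^{-1/2}\|\omega\|+o(1),\qquad
\|\chi\|_\infty\le c_\Omega\lambda^{-1/2}\|\omega\|+o(1),\\
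\lambda\|\omega\|^2\le\|\nabla\omega\|^2+o(1).
\end{gather*}
Integration by parts gives
$|(w\cdot\nabla\vphi_1,\omega)|\le
\|\chi\|_\infty\|\nabla\vphi_1\|\|\nabla\omega\|$.
Put $a(t)=c_\Omega\|\nabla\vphi_1\|+\|\vphi_2\|_\infty$. By \eqref{energy} and
Young's inequality, for any $\ve>0$,
$$
\partial_t\|\omega\|^2+
\Bigl(\nu\lambda+2\mu-(1+\ve)\frac{a^2}{\nu\lambda}\Bigr)\|\omega\|^2
\le o(1)(1+a^2).
$$
By Lemma~\ref{L:split} and Minkowski's inequality, the upper limit of the
means of $a^2$ is at most $(\nu\cN')^2+O(T^{-1/2})$. So Lemma~\ref{L:Gron}
applies if $\lambda(\lambda+2\mu/\nu)>(\cN')^2$.

\subsection*{Determining nodes}
Let the torus be tiled by $N$ equal squares with one node in each. By
\cite[Lemma 4.1]{IT},
$$
\|w\|^2\le4|\Omega|\eta(w)^2+68|\Omega|^2N^{-2}\|\Delta w\|^2 .
$$
Suppose that $N>\sqrt{68}\,\cN'|\Omega|$, and choose $h$ with
$\sqrt{68}|\Omega|/N<h^2<1/\cN'$. Recall that
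$\|\Delta w\|=\|\nabla\omega\|$ and $\|\omega\|^2\le\|w\|\|\nabla\omega\|$.
If $\eta(w)\to0$, we therefore have
\begin{gather*}
\|w\|\le h^2\|\nabla\omega\|+o(1),\qquad
\|w\|_\infty\le c_\Omega h\|\nabla\omega\|+o(1),\\
\|\omega\|^2\le h^2\|\nabla\omega\|^2+o(1).
\end{gather*}
Since $h^2\cN'<1$, there is $\nu_1$ with
$h^2c_\Omega\mathbf f_1/\nu<\nu_1<\nu-h^2\mathbf F_2/\mu$. We absorb the term
with $\vphi_2$ in \eqref{energy} into the viscous term, and bound the term with
$\vphi_1$ by $\|w\|_\infty\|\nabla\vphi_1\|\|\omega\|$. For large $t$ this gives
$$
\partial_t\|\omega\|^2+
\bigl(\nu_1h^{-2}-\nu_1^{-1}c_\Omega^2h^2\|\nabla\vphi_1\|^2\bigr)\|\omega\|^2
\le o(1)(1+\|\nabla\vphi_1\|^2),
$$
and Lemma~\ref{L:Gron} applies again.

Finally, we recall the eigenvalue bounds quoted in \cite{IT}:
$\lambda_m\ge\pi^2m/|\Omega|$ on the square torus,
$\lambda_m\ge\pi^2m/(2|\Omega|)$ for $m\ge2/\gamma$ on any torus, and
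$\lambda_m\ge2\pi m/|\Omega|$ in a domain. Letting $\cN'\to\cN(f)$, we arrive
at the following result.

\begin{theorem}\label{T:upper}
Let $\mu\ge0$ and $G=G(f)$. The first $m$ modes are determining for
\eqref{NS} if
\begin{equation}\label{cond}
\lambda_{m+1}\bigl(\lambda_{m+1}+2\mu/\nu\bigr)>\cN(f)^2 .
\end{equation}
This holds if $m+1>G/\pi^2$ on the square torus, if $m+1>2/\gamma+2G/\pi^2$
on any torus, and if $m+1>G/(2\pi)$ for the stress-free conditions.

On a torus tiled by $N>\sqrt{68}\,G$ equal squares, any choice of one node in
each square is determining.
\end{theorem}

\begin{remark}
The choice $f_1=0$ gives Theorems 3.1 and 3.2 of \cite{IT}. Even in this case
\eqref{cond} is less restrictive than the condition in \cite{IT}: it lowers
the threshold for $\lambda_{m+1}$ by the factor $\mathbf F_2/(2\mu^2)$ when
that is small. The choice $f_2=0$ gives the Jones--Titi estimates in the
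explicit form of \cite[Theorems 2.2, 2.3]{IT}.
\end{remark}

\begin{remark}\label{R:L2}
On the square torus let $f_2$ be the part of $f$ with wavenumbers at most
$\kappa=(\mu/\nu)^{1/2}$. Then $\|f_1\|\le\kappa^{-1}\|\rot f\|$ and
$\|\rot f_2\|_\infty\le C\kappa\|\rot f\|$. Hence
\begin{equation}\label{L2}
G(f)\le C\mu^{-1/2}\nu^{-3/2}L^2\limsup_{t\to\infty}\|\rot f\|.
\end{equation}
\end{remark}

\section{Correction of approximate solutions of the linearized equation}
\label{S:corr}

\subsection*{Notation}
In this section and the next, $\nu=1$, $0\le\mu\le1$, and
$\T=(\mathbb R/2\pi R\mathbb Z)^2$, where $R$ is a large integer. All
functions are $2\pi$-periodic in $t$. The \emph{spectrum} of a function is the
set of its spatial frequencies $k\in R^{-1}\mathbb Z^2$.

We fix a small $\sigma\in(0,1/10)$ and put $\Lambda=R^\sigma$. Constants $C,c$
may depend on $\sigma$, but not on $R$ or $\mu$. The exponents in
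$\Lambda^{O(1)}$ are \emph{absolute}. We assume $R\ge R_0(\sigma)$, and $o(1)$
now refers to $R\to\infty$. Derivatives in $(t,x,y)$ are denoted by
$D^\alpha$, and spatial ones by $\nabla^j$.

We identify points and vectors with complex numbers, $z=x+iy$, so that
$\nabla^\perp=2i\partial_{\bar z}$. The scalar product is $w\cdot e$, and $uw$
is the complex product. Put $\Box=\partial_x^2-\partial_y^2$ and
$\cC\tau=4\Im\partial_z^2\tau$. If $T$ is a symmetric tensor and
$\tau=\frac12(T_{11}-T_{22})+iT_{12}$, then $\cC\tau=\rot\dv T$; we call
$\tau$ a \emph{stress}. For $T=u\otimes w+w\otimes u$ we get $\tau=uw$. So the
linearization of \eqref{vort} at $u$ is
$$
\cL_uw:=(\partial_t+\mu-\Delta)\rot w+\cC(uw)=0 .
$$
For a real function $h$, a real constant $V$ and solenoidal $w$,
\begin{equation}\label{Cid}
\cC(ih)=\Box h,\qquad \cC(\partial_{\bar z}^2h)=0,\qquad
\cC(Vw)=V\partial_x\rot w .
\end{equation}
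We denote by $w=\cG\tau$ the time-periodic solenoidal field of zero mean that
solves $(\partial_t+\mu-\Delta)\rot w=-\cC\tau$.

Fix an even cutoff $\varkappa$ of Gevrey class $1/(1-\sigma)$, equal to $1$ for
$|k|\le1$ and to $0$ for $|k|\ge2$. Let $P_X$ be the multiplier
$\varkappa(k/X)$. A weight $V(z)>0$ is \emph{$A$-slow} if $\log V$ is
Lipschitz with constant $A$. The action of $P_X$ and $\cG$ in weighted uniform
norms is described in Lemma~\ref{L:mult}. Given a weight $W$, we call $g$
\emph{negligible} if $|D^\alpha g|\le C_{\alpha,j}R^{-j}W$ for all $\alpha$
and $j$.

\subsection*{The correction}
The next proposition turns an approximate solution into an exact one without
changing its low modes.

\begin{proposition}\label{P:corr}
Let $B=\Lambda^p$ with a fixed $p\ge4$, and let $\delta=B^{-160}$. Let $W$ and
$\rho$ be $B$-slow weights with $R^{-3}\le\rho\le1$. Let $u^0(z)$ and
$w^0(z,t)$ be solenoidal fields of zero mean, and let $\cM(z)$ be a field of
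real-linear maps of $\mathbb C$. Suppose that, everywhere,
\begin{enumerate}
\item[(i)] $|D^\alpha u^0|+|D^\alpha\cM|/\rho+|D^\alpha w^0|/W
\le C_\alpha B^{1+|\alpha|}$ for all $\alpha$;
\item[(ii)] $\max_{0\le j\le4}|\nabla^jw^0|\ge W/B$;
\item[(iii)] $\cL_{u^0}w^0=\cC(\cM w^0+\tau^0)$, where
$|\tau^0|+|\partial_t\tau^0|\le\delta^4\rho W$.
\end{enumerate}
Then there are solenoidal fields $u,w$ of zero mean, smooth in $z$, such that
$\cL_uw=0$, $\inf_t\|w(t)\|>0$, the Fourier coefficients of $w$ and $w^0$
agree for $|k|\le1$, and
\begin{equation}\label{ubound}
|\partial_t^l\nabla^j(u-u^0)|\le B^{O(1)}\sqrt\rho,\qquad l\le1,\ j\le3 .
\end{equation}
\end{proposition}

\begin{proof}
Put $X=B^{10}$, so that $\delta=X^{-16}$, and put $Z=\delta^{-4}$,
$Y=\lceil\delta^{-10}\rceil$. We use the norms
$$
[g]_V=\operatorname*{ess\,sup}\,\frac{|g|+Y^{-2}|\partial_tg|}{V},
\qquad [g]=[g]_{\rho W}.
$$
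They satisfy $[gh]_{VV'}\le[g]_V[h]_{V'}$. Our multipliers commute with
$\partial_t$, so Lemma~\ref{L:mult} applies in these norms.

\emph{Step 1. Smoothing.}
Let $P=P_{X/2}$. By (i) and Lemma~\ref{L:mult}(b), the operator $1-P$ takes
$w^0$, $u^0w^0$ and $\cM w^0$ to negligible functions. It takes $u^0$ to a
function negligible with respect to the weight $1$. We have
$$
\cL_{Pu^0}Pw^0=\cC\bigl(P(\cM w^0)+P\tau^0+Pu^0\,Pw^0-P(u^0w^0)\bigr).
$$
So we may replace $u^0,w^0$ by $Pu^0,Pw^0$. This costs constant factors in
(i)--(iii), and from now on the spectra of $u^0,w^0$ lie in $|k|\le X$.

\emph{Step 2. The added flow.}
Let $\xi_1,\dots,\xi_4$ be $Y,\,iY,\,(1+i)Y,\,(1-i)Y$, and let
$\xi_{j+4}=2\xi_j$. Put $s_j=1$ for $j\le4$ and $s_j=-1$ for $j>4$, and
$$
e_j=\xi_j/|\xi_j|,\qquad \theta_j=\xi_j\cdot z-s_j|\xi_j|^2t .
$$
We have $e^2(w\cdot e)=\frac12(ew+e^3\bar w)$ for $|e|=1$. The four vectors
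$(e_j,e_j^3)$, $j\le4$, form a real basis of $\mathbb C^2$. Hence every
real-linear map has a unique representation
$$
\cM w=\sum_{j\le4}\ell_j(\cM)\,e_j^2\,(w\cdot e_j),
$$
where the $\ell_j$ are real linear functionals.

Put $d_j=|\xi_j|^{-2}\partial_t$ and $\cH_j=((d_j+1)^2+1)^{-1}$. Both $\cH_j$
and
$$
(1+2\cH_j)^{-1}=1-2\bigl((d_j+1)^2+3\bigr)^{-1}
$$
are convolutions in $t$ with measures of bounded mass.

The unknown will be a stress $b$ in the set
$$
\mathcal B=\{b:\ [b]\le\delta^3,\ \text{the spectrum of $b$ lies in }
|k|\le2X\}.
$$
Let $\cM_b$ be multiplication by the complex number
$b\,\overline{w^0}/(|w^0|^2+\delta^2W^2)$. Then
$$
\cM_bw^0=\Theta b,\qquad \Theta=\frac{|w^0|^2}{|w^0|^2+\delta^2W^2}.
$$
By (i) and the bound $[\nabla b]\le CX\delta^3$ we have
$[\cM_b]_\rho\le C\delta^2$ and $[\nabla\cM_b]_\rho\le C$. For $j\le4$ define
\begin{align*}
A_j&=\bigl(B^2\rho+\ell_j(\cM)\bigr)^{1/2},&
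\beta_j&=A_j^{-1}(1+2\cH_j)^{-1}\ell_j(\cM_b),\\
A_{j+4}&=B\sqrt\rho,& \beta_{j+4}&=0 .
\end{align*}
The $A_j$ do not depend on $t$, and $A_j\asymp B\sqrt\rho$. With
$a_j=P_Z(A_j+\beta_j)$ we have
\begin{equation}\label{amp}
[\beta_j]_{\sqrt\rho}\le C\delta^2/B,\qquad
[a_j-A_j-\beta_j]_{\sqrt\rho}\le CB^2/Z .
\end{equation}
We set $u=u^0+u'$, where
$$
u'=\nabla^\perp\sum_{j=1}^82|\xi_j|^{-1/2}a_j\sin\theta_j .
$$
Then $[u']_{\sqrt\rho}\le CB\sqrt Y$, and the spectrum of $u'$ lies within $2Z$
of the points $\pm\xi_j$. In particular \eqref{ubound} holds. Up to an error
smaller than the above bound by the factor $CZ/Y$,
\begin{equation}\label{umain}
u'\approx\sum_j2|\xi_j|^{1/2}\,ie_j\,a_j\cos\theta_j .
\end{equation}

\emph{Step 3. The stress produced by the added flow.}
Let $\cG u^0$ denote the operator $w\mapsto\cG(u^0w)$, and put
$$
w^1=\sum_{l=0}^M(\cG u^0)^l\,\cG(u'w^0),\qquad
\tau^1=u^0\,(\cG u^0)^M\cG(u'w^0).
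$$
Then $\cL_{u^0}w^1+\cC(u'w^0)=\cC\tau^1$. For fixed $M$ all these terms have
spectrum within $3Z$ of the points $\pm\xi_j$, and each factor $\cG u^0$ gains
$CB/Y$. Since $\rho\ge R^{-3}$, we can fix $M=M(\sigma)$ so that
$[\tau^1]\le\delta^4$. Moreover $[w^1]_{\sqrt\rho W}\le CB^2Y^{-1/2}$.

To compute $w^1$, consider a stress $\tau=ie\,w\,g$, where $w$ is a constant,
$|e|=1$, and $g=g(e\cdot z,t)$ is real. Then $\cC\tau=(w\cdot e)g''$, so
$\cG\tau=ie\psi'$, where $(\partial_t+\mu-\Delta)\psi=-(w\cdot e)g$. We apply
this to \eqref{umain}, freezing the symbol of $\cG$ at $\pm\xi_j$ by
Lemma~\ref{L:mult}(d). We also move $w^0$ out of the convolution in time, which
by (i) makes a relative error $CBY^{-2}$. The result is
\begin{equation}\label{wmain}
w^1\approx\sum_j2|\xi_j|^{-1/2}\,ie_j\,(w^0\cdot e_j)
\Im\bigl(e^{i\theta_j}(d_j+1-is_j)^{-1}a_j\bigr),
\end{equation}
with an error at most $CB^2Y^{-1/2}Z/Y$ in the norm
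$[\cdot]_{\sqrt\rho W}$.

The spectrum of $u'w^1$ lies within $5Z$ of the points $\pm\xi_i\pm\xi_j$.
Apart from $\xi_j-\xi_j=0$, these points have modulus at least $Y$. Thus
$u'w^1=P_{5Z}(u'w^1)+\tau_h$, where $\tau_h$ has spectrum in $|k|\ge Y/2$ and
$[\tau_h]\le CB^3$. Since $\Im(d_j+1-is_j)^{-1}a_j=s_j\cH_ja_j$, formulas
\eqref{umain} and \eqref{wmain} give
$$
\Bigl[P_{5Z}(u'w^1)+\sum_js_je_j^2\,(w^0\cdot e_j)\,2a_j\cH_ja_j\Bigr]
\le CB^3Z/Y=o(\delta^3).
$$
Because $\cH_jA_j=A_j/2$,
$$
2(A_j+\beta_j)\cH_j(A_j+\beta_j)
=A_j^2+A_j(1+2\cH_j)\beta_j+2\beta_j\cH_j\beta_j .
$$
The terms $B^2\rho$ with indices $j$ and $j+4$ cancel in the sum. By
\eqref{amp}, the quadratic terms and the effect of $P_Z$ contribute at most
$C\delta^4+CB^4/Z=o(\delta^3)$. Hence $P_{5Z}(u'w^1)=-\cM w^0-\Theta b$ up to
$o(\delta^3)$. Together with (iii) this gives
\begin{equation}\label{res}
\cL_u(w^0+w^1)=\cC(-b+\tau_m+\tau_h),\qquad
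[\tau_m-(1-\Theta)b]=o(\delta^3).
\end{equation}

Clearly $[\tau_m]\le C\delta^3$. By Lemma~\ref{L:sub}, the mean of $1-\Theta$
over every disc of radius $1/X$ is $o(1)$, uniformly in $t$. Also
$Y^{-2}\partial_t\Theta=o(1)$. The kernel bound in Lemma~\ref{L:mult}(a)
therefore yields
\begin{equation}\label{Ptau}
[P_X\tau_m]=o(\delta^3).
\end{equation}

\emph{Step 4. The remainder.}
Let $Q=1-P_X$. For a field $w$ put $w_-=P_{Y/100}w$, $w_+=w-w_-$, and
$$
[w]_*=[w_-]+(Y/X)^{1/2}[w_+].
$$
If $\tau''$ has spectrum in $|k|\ge Y/2$, then Lemma~\ref{L:mult}(c) gives
\begin{equation}\label{GQ}
[\cG Q(\tau'+\tau'')]_*\le CX^{-1}[\tau']+C(XY)^{-1/2}[\tau''].
\end{equation}
The product $uw$ has this form, with $\tau'=u^0w+u'w_+$ and $\tau''=u'w_-$.
Here $[\tau']\le CB\sqrt X[w]_*$ and $[\tau'']\le CB\sqrt Y[w]_*$. Therefore
$$
[\cG Q(uw)]_*\le CBX^{-1/2}[w]_*,\qquad [P_X(uw)]\le CB\sqrt X\,[w]_* .
$$
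Since $BX^{-1/2}=o(1)$, the linear equation
$$
w^2=\cG Q(\tau_m+\tau_h+uw^2)
$$
has a unique solution. By \eqref{GQ} it satisfies
\begin{equation}\label{Pw}
[P_X(uw^2)]\le CBX^{-1/2}\delta^3+CB^4Y^{-1/2}=o(\delta^3).
\end{equation}
For $w=w^0+w^1+w^2$ we obtain from \eqref{res} that
$$
\cL_uw=\cC(\mathcal T(b)-b),\qquad \mathcal T(b):=P_X(\tau_m+uw^2).
$$

\emph{Step 5. The fixed point.}
By \eqref{Ptau} and \eqref{Pw}, $\mathcal T$ maps $\mathcal B$ into itself. The
set $\mathcal B$ is convex. It is compact in the uniform norm, since its
elements have finitely many Fourier coefficients and these are uniformly
Lipschitz in $t$. The map $\mathcal T$ is continuous in this norm: $u'$ depends
continuously on $b$, and the operator bounds of Step~4 also hold with the time
derivative omitted from the norms. Schauder's theorem gives $b=\mathcal T(b)$,
that is, $\cL_uw=0$.

The field $u$ is a trigonometric polynomial in $z$, so all spatial derivatives
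of $w$ are bounded by parabolic regularity. Finally, $w^1+w^2$ has no spectrum
in $|k|\le X$. Hence the low modes of $w$ are those of $w^0$, and
$\|w(t)\|\ge\|w^0(t)\|$. The last norm is continuous, periodic and, by (ii),
positive.
\end{proof}

\section{Lower bounds for the number of determining modes}\label{S:lower}

We now construct data for Proposition~\ref{P:corr} such that $w^0$ has no
spectrum in $|k|\le1$, while $\int\rho$ is only a power of $\Lambda$.

The idea is as follows. The perturbation is generated on a small ring. A
function with a spectral gap cannot decay too quickly, so it must be sustained
far from the ring. We give it a tail that is harmonic off the $x$-axis. Along
the axis this tail is hidden under two viscous beams, which a fast outflow
carries away from the ring. The outflow is homogeneous of degree zero, so the
force that maintains it is small in $L_2$.

\subsection*{Parameters and the basic flow}
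We represent $\T$ by $[-\pi R,\pi R]^2$ and put $r=|z|$. Choose
$K\in[\Lambda^7,2\Lambda^7]$ so that, with
$$
U=(K^2+\mu-\Lambda^2)/\Lambda\asymp\Lambda^{13},
$$
the number $\varpi=K(U+2\Lambda)$ is an integer. This is possible by
continuity.

Let $r_0\ge\Lambda^{100}$ be an absolute power of $\Lambda$, rounded so that
$n=\Lambda^8r_0$ is an integer. It will be fixed later. \emph{Until then the
exponents in $\Lambda^{O(1)}$ do not depend on this choice.} We take $\sigma$
so small that $r_0\le R^{1/2}$, and put
$$
\rho=r_0^2/(r_0^2+r^2).
$$

Let $\chi$ be a smooth cutoff with $0\le\chi\le1$, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$, and let $\chi'=1-\chi$. Let $g_0$ be
smooth, with $g_0(s)=\operatorname{sign}s$ for $|s|\ge1/2$. Define
$$
u^0=-U\nabla^\perp\bigl(y\,g_0(x/r)\,\chi'(r/r_0-3)\,\chi(r/R-1)\bigr).
$$
Then $u^0=0$ for $r\le4r_0$, and $u^0=U\operatorname{sign}x$ for
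$5r_0\le r\le2R$, $|x|\ge r/2$. Also
\begin{equation}\label{u0}
|\nabla^ju^0|\le C_jU(r_0+r)^{-j}.
\end{equation}

\subsection*{The four waves}
Each wave has a logarithmic size $\Phi_j$, which we set equal to $-\infty$
where it is not defined.

\emph{The ring.} Write $z-2ir_0=se^{i\phi}$. Let $g$ be smooth, with
$0\le g\le1$ on $[-1,1]$ and $g(v)=|v|$ for $|v|\ge1$. Let $\chi_0$ be a cutoff
supported in $(1/20,20)$ and equal to $1$ on $[1/15,15]$. For
$1/20\le s/r_0\le20$ put
$$
\Phi_0=n\log10-g\bigl(n\log(s/r_0)\bigr),\qquad
\psi_0=\chi_0(s/r_0)\,e^{\Phi_0}\cos n\phi .
$$
Off the thin ring $\mathcal R=\{|n\log(s/r_0)|\le2\}$ we have
$\psi_0=\chi_0\Re e^{S_0}$, where $e^{S_0}=10^n((z-2ir_0)/r_0)^{\pm n}$. Here
$|S_0'|\asymp\Lambda^8$.

\emph{The harmonic tail.} Let $C_0=10/\sin(\pi\sigma/2)$. For $y\ge0$ put
$$
S_1(z)=2iz-C_0\Lambda^2(1-iz)^{1-\sigma},
$$
and for $y<0$ put $S_1(z)=\overline{S_1(\bar z)}$. Define
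$$
\Phi_1=\Re S_1,\qquad H_1=\chi'(|y|)\,\chi(r/R)\Re e^{S_1}.
$$
Since $|\arg(1-iz)|<\pi/2$ for $y\ge0$, and $R^\sigma=\Lambda$, we have on $\T$
\begin{equation}\label{Phi1}
-2r-C\Lambda^2(1+r)^{1-\sigma}\le\Phi_1\le-10\Lambda^2r^{1-\sigma}
\le-2\Lambda r ,
\end{equation}
and $c\Lambda\le|S_1'|\le C\Lambda^2$. We fix $\ve_0=\ve_0(\sigma)\in(0,1/4)$ so
that $\Phi_1\ge-\Lambda R/4$ for $r\le2\ve_0R$.

\emph{The beams.} Let $\beta=U/2+\Lambda-iK$ and $\theta=\arcsin(y/r)$. Put
\begin{gather*}
S_2=-\Lambda^3+\tfrac12U|x|-\beta r-i\varpi t,\qquad
\Phi_2=\Re S_2-\tfrac12\log(1+r),\\
H_2=\chi(\Lambda^5|y|/r)\,\chi'(r/r_0-4)\,\chi(r/R)\;
r^{-1/2}\cos(\theta/2)\Re e^{S_2}.
\end{gather*}
The function $r^{-1/2}e^{-\beta r}\cos(\theta/2)$ is annihilated by
$\Delta-\beta^2$, and $\beta^2=U^2/4+\mu-i\varpi$. Hence, where the cutoffs
equal $1$,
\begin{equation}\label{beam}
(\partial_t\pm U\partial_x+\mu-\Delta)H_2=0\qquad\text{for }\pm x>0 .
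\end{equation}
In the cones $|y|\le2\Lambda^{-5}r$ we have
\begin{equation}\label{S2}
\partial_xS_2=\pm iK+O(\Lambda^3),\qquad \Im\partial_yS_2=O(\Lambda^2).
\end{equation}
For $|y|\ge\Lambda^{-5}r$ we have $U(r-|x|)\ge c\Lambda^3r$, and therefore
\begin{equation}\label{cone}
\Phi_2\le-c\Lambda^3(1+r)\le\Phi_1-\Lambda .
\end{equation}

\emph{The outer wave.} Every open Riemann surface carries a holomorphic
function without critical points \cite{GN}. Let $\mathcal S$ be such a function
on $(\mathbb R/2\pi\mathbb Z)^2\setminus\{0\}$. For $r\ge\ve_0R$ put
$$
S_3=-\tfrac12\Lambda R+R\,\mathcal S(z/R),\qquad \Phi_3=\Re S_3,\qquad
H_3=\chi'\Bigl(\frac r{\ve_0R}\Bigr)\Re e^{S_3}.
$$
Then $\Phi_3=-\Lambda R/2+O(R)$ and $|S_3'|\asymp1$.

\medskip
The stream functions of the four waves are $\psi_0$ and $\Box H_j$, $j=1,2,3$.
Put $\Phi=\max_j\Phi_j$ and $W=e^\Phi$. We call wave $j$ \emph{active} at the
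points where $\Phi_j>\Phi-\Lambda$. Wherever a wave is not active it is
negligible, because $e^{-\Lambda}$ is smaller than any power of $R$.

\begin{lemma}\label{L:active}
Where a wave is active, all its cutoffs equal $1$. Only the ring wave is active
for $1/9\le s/r_0\le9$. The weight $W$ is $C\Lambda^{13}$-slow.
\end{lemma}

\begin{proof}
For $1/9\le s/r_0\le9$ we have $\Phi_0\ge n\log(10/9)$, while the other
$\Phi_j$ are negative. This proves the second assertion. We now list the sets
where a cutoff differs from $1$.

For the ring wave this is $s/r_0\notin[1/15,15]$. There
$\Phi_0\le-n\log(3/2)$, while $\Phi_1\ge-C\Lambda^2r_0$.

For the outer wave it is $r\le2\ve_0R$. There $\Phi_1\ge-\Lambda R/4$.

The cutoff $\chi(r/R)$ of the tail and the beams acts for $r\ge R$. There
$\Phi_1,\Phi_2\le-\Lambda R\le\Phi_3-\Lambda$.

The tail is also cut off in the strip $|y|\le2$. If $r\le7r_0$, such a point has
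$1\le s/r_0\le9$. If $r\ge7r_0$, then $U(r-|x|)\le1$, so
$\Phi_2\ge-\frac32\Lambda r\ge\Phi_1+\Lambda$ by \eqref{Phi1}.

The beams are also cut off for $|y|\ge\Lambda^{-5}r$, which is covered by
\eqref{cone}, and for $r\le6r_0$. In the latter case either
$1/9\le s/r_0\le9$, or $y\ge r_0$ and \eqref{cone} applies.

Finally, $\Phi_1$ and $\Phi_2$ are even in $x$ and $y$, so they are continuous
on $\T$. Each $\Phi_j$ is $CU$-Lipschitz on its domain, and waves $0$ and $3$
are inactive near the boundaries of their domains. So $\Phi$ is
$CU$-Lipschitz.
\end{proof}

\subsection*{The stress of the ring}
We have $(\mu-\Delta)\Delta\psi_0=\Xi(s)\cos n\phi$. The function $\Xi$ is
supported in three intervals: $[r_0/20,r_0/15]$, $[15r_0,20r_0]$, and the
interval $I$ corresponding to $\mathcal R$. Consider
$$
\tau_0=e^{2i\phi}\bigl(\tfrac12p(s)\sin n\phi+iq(s)\cos n\phi\bigr).
$$
This is the stress of the tensor with polar components $T_{ss}=p\sin n\phi$,
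$T_{s\phi}=q\cos n\phi$, $T_{\phi\phi}=0$. Hence
$$
s^2\cC\tau_0=\bigl(s(s^{-1}(s^2q)_s)_s+n^2q-n(sp)_s\bigr)\cos n\phi .
$$
On each of the three intervals let $q$ be a multiple of a fixed rescaled bump,
with $(n^2-1)\int q\,ds=\int s^2\Xi\,ds$. Then the equation
$\cC\tau_0=\Xi\cos n\phi$ has a solution $p$ supported in the same interval. On
the first two intervals $\tau_0$ is $O(R^C(2/3)^n)$ with its derivatives, so it
is negligible.

On $I$ we place the bump where $1\le n\log(s/r_0)\le2$. The length of $I$ is
of order $\Lambda^{-8}$, so the $j$-th derivatives of $p$ and $q$ are
$O(\Lambda^{8(j+2)}10^n)$. The radial component of $\nabla^\perp\psi_0$ is
$(n/s)e^{\Phi_0}\sin n\phi$. On the support of $q$ its angular component is
$-(n/s)e^{\Phi_0}\cos n\phi$. Hence $\tau_0=\cM\nabla^\perp\psi_0$ in
$\mathcal R$, where
$$
\cM w=e^{2i\phi}\,\frac sn\,e^{-\Phi_0}
\bigl(\tfrac12p\;w\cdot e^{i\phi}-iq\;w\cdot ie^{i\phi}\bigr).
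$$
We put $\cM=0$ outside $\mathcal R$. Then
$|\nabla^j\cM|\le C_j\Lambda^{8(j+1)}\rho$.

\subsection*{Removal of the low modes}
We remove the spectrum in $|k|\le1$ by three negligible corrections.

\emph{The ring.} Put $P=P_{\Lambda^6}$. The functions $\psi_0$ and $\tau_0$ are
supported in $s\le20r_0$ and bounded by $R^C10^n$. They are orthogonal to all
polynomials of degree less than $n-2$. By Taylor's formula, their Fourier
coefficients with $|k|\le2\Lambda^6$ are at most
$$
R^C10^n(40\Lambda^6r_0)^{n-2}/(n-2)!\le\Lambda^{-n}.
$$
For $r\le n/\Lambda^2$ we have $W\ge e^{-Cn}$ by \eqref{Phi1}. So $P\psi_0$ and
$P\tau_0$ are negligible there. For $r\ge n/\Lambda^2$ we apply
Lemma~\ref{L:mult}(a) with the weight $e^{-\Lambda^3r}$. It bounds them and
their derivatives by $C_\alpha e^{Cn-\Lambda^3r}\le e^{-\Lambda^3r/2}$, which is
again negligible.

\emph{The beams.} Let $P^x$ be the multiplier $\varkappa(k_1/\Lambda^6)$. By
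\eqref{S2} and \eqref{cone}, the weight $V=\max(e^{\Phi_1},e^{\Phi_2})\le W$ is
$C\Lambda^3$-slow in $x$. Each beam has the form $\Re(ae^{\pm iKx})$ with
$|\partial_x^ja|\le C_j\Lambda^{3j}V$. Its derivatives have the same form, up
to a factor that is a power of $R$. In the convolution defining $P^xH_2$ we
integrate by parts against $e^{\pm iKx}$. By Lemma~\ref{L:mult}(a) each
integration gains $C\Lambda^6/K\le C/\Lambda$. So $P^xH_2$ is negligible.

\emph{The tail and the outer wave.} The function $e^{-2iz}e^{S_1}$ is
holomorphic and rapidly decreasing in the upper half-plane. Therefore the
Fourier transform of $\chi'(|y|)\Re e^{S_1}$ on $\mathbb R^2$ vanishes for
$|k_1|<2$. The bound $\Phi_1\le-10\Lambda^2r^{1-\sigma}$ holds on all of
$\mathbb R^2$, so the cutoff $\chi(r/R)$ changes this transform by at most
$e^{-\Lambda R}$. Hence the Fourier coefficients of $H_1+H_3$ with $|k|\le1$
are at most $e^{-\Lambda R/2+CR}$.

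Let $\Pi$ be the orthogonal projection onto these modes. The spectral
inequality of \cite{JL}, after rescaling, states that
$$
\int_\T|h|^2\le e^{CR}\int_{r\le\ve_0R/2}|h|^2\qquad\text{if } h=\Pi h .
$$
So the positive operator $h\mapsto\Pi(\chi(2r/(\ve_0R))h)$ on the range of
$\Pi$ has an inverse of norm at most $e^{CR}$. This gives a real function $H_4$
supported in $r\le\ve_0R$ with $\Pi H_4=\Pi(H_1+H_3)$ and
$|\nabla^jH_4|\le C_je^{-\Lambda R/2+CR}$. It is negligible, since
$W\ge e^{-\Lambda R/4}$ on its support.

We now define
$$
w^0=\nabla^\perp\bigl(\psi_0-P\psi_0+\Box(H_1+H_2-P^xH_2+H_3-H_4)\bigr).
$$
This field has no spectrum in $|k|\le1$. At every point it is the sum of the
active waves and a negligible term.

\subsection*{Verification of the hypotheses}
Condition (i) of Proposition~\ref{P:corr} holds with $B=\Lambda^{O(1)}$ by the
formulas above.

\emph{Condition} (ii). In $\mathcal R$ only the ring wave is active. Its radial
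velocity $(n/s)e^{\Phi_0}\sin n\phi$ shows that $|w^0|+|\nabla w^0|\ge cW$.

Near a point outside $\mathcal R$, an active wave $j\in\{0,1,3\}$ contributes
to $w^0$ one term. This term is $i\overline{(e^{S_0})'}$ for $j=0$, and
$2i\overline{(e^{S_j})'''}$ for $j=1,3$. Its modulus is at least
$ce^{\Phi_j}$. An active beam contributes two terms, with the factors $e^{S_2}$
and $e^{\overline{S_2}}$. To leading order their moduli are
$$
\tfrac12\,|\partial_xS_2\pm i\partial_yS_2|\,
|(\partial_xS_2)^2-(\partial_yS_2)^2|\;r^{-1/2}\cos(\theta/2)\,|e^{S_2}| .
$$
By \eqref{S2}, $|\partial_xS_2\pm\partial_yS_2|\ge K/2$. So at least one of the
two moduli is not less than $ce^{\Phi_2}$.

Thus, up to a negligible term, $w^0$ is a sum of at most five terms $g_l$ with
$\max|g_l|\ge cW$. Let $\kappa_l$ be the $x$-derivative of the exponent in
$g_l$. Waves $1,2,3$ are active only for $r\ge r_0$, and wave $0$ only for
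$s\asymp r_0$. So the amplitudes and the $\kappa_l$ vary slowly:
$$
|\partial_x^jg_l-\kappa_l^jg_l|\le\Lambda^{O(1)}r_0^{-1}W,\qquad j\le4 .
$$
For the outer wave $|\kappa_l|\asymp1$, and for the tail
$c\Lambda\le|\kappa_l|\le C\Lambda^2$. For a beam the two values are
$\pm iK+O(\Lambda^3)$, and for the ring $|\kappa_l|\asymp\Lambda^8$. So the
$\kappa_l$ are at mutual distances at least $1$ and are bounded by $\Lambda^9$.
Inverting the Vandermonde matrix gives
$\max_{j\le4}|\partial_x^jw^0|\ge\Lambda^{-O(1)}W$, provided that $r_0$ is a
large enough power of $\Lambda$.

We now fix $B=\Lambda^p$ so that (i) and (ii) hold and $W,\rho$ are $B$-slow.
The exponent $p$ is absolute and independent of the choice of $r_0$.

\emph{Condition} (iii). By \eqref{Cid}, for $w=\nabla^\perp\Box H$ and any real
constant $V$,
\begin{equation}\label{LH}
\cL_{u^0}w=\cC\bigl(i(\partial_t+V\partial_x+\mu-\Delta)\Delta H
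+(u^0-V)w\bigr).
\end{equation}
For the right and left beams we take $V=U$ and $V=-U$. By \eqref{beam} the
stress in \eqref{LH} vanishes where the beam is active, so it is negligible.
For $P^xH_2$ and $H_4$ the stress is negligible with $V=0$. The correction
$P\psi_0$ has the negligible stress $P\tau_0+u^0\nabla^\perp P\psi_0$.

The ring wave has the stress $\tau_0+u^0w$, and $\tau_0-\cM w^0$ is negligible.
For $H_1$ and $H_3$ we take $V=0$; the first term in \eqref{LH} then vanishes
at active points. It remains to treat the products $u^0w$ for the three
harmonic waves. These are not small, and we reduce them by means of
\eqref{Cid}.

At active points in the support of $u^0$ we have $w=\overline{ae^S}$. Here $S$
is holomorphic, $a$ is a polynomial in its derivatives, $|S'|\ge c$, and
$|S^{(j)}|\le C_j\Lambda^8r^{1-j}$ for $j\ge1$. Put
$$
b_0=\frac{\overline{u^0}\,a}{(S')^2},\qquad
b_1=b_0-\frac{2S'\partial_zb_0+S''b_0}{(S')^2},\qquad h=2\Re(b_1e^S).
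$$
Then
$\partial_{\bar z}^2h=\overline{\partial_z^2(b_1e^S)}
+e^S\partial_{\bar z}^2b_1$, and
$$
\partial_z^2(b_1e^S)=
e^S\bigl((S')^2b_1+2S'\partial_zb_1+S''b_1+\partial_z^2b_1\bigr).
$$
By \eqref{u0} every derivative of a coefficient gains a factor $r^{-1}$. Hence
$$
|u^0w-\partial_{\bar z}^2h|\le\Lambda^{O(1)}r^{-2}|e^S| .
$$
We multiply $h$ by the cutoffs of its wave and subtract $\partial_{\bar z}^2h$
from the stress. This does not change the image of the stress under $\cC$. The
new stress is independent of $t$, and is negligible at inactive points.

Altogether $\cL_{u^0}w^0=\cC(\cM w^0+\tau^0)$ with
$$
|\tau^0|+|\partial_t\tau^0|\le\Lambda^{O(1)}r_0^{-2}\rho W .
$$
We finally fix the power $r_0$ so large that (iii) holds.

\subsection*{Two solutions with the same low modes}
Let $u,w$ be given by Proposition~\ref{P:corr}. For small $\epsilon>0$ put
$u_\pm=u\pm\epsilon w$. Let $f$ be the solenoidal part of
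$$
\partial_tu+\mu u-\Delta u+(u\cdot\nabla)u+\epsilon^2(w\cdot\nabla)w .
$$
Since $\cL_uw=0$, both $u_+$ and $u_-$ solve \eqref{NS} with this force. Their
difference has no spectrum in $|k|\le1$ and does not tend to zero.

We take $\epsilon$ so small that the last term is irrelevant. By \eqref{u0} and
\eqref{ubound}, the displayed expression minus $\mu u^0$ is bounded pointwise
by $\Lambda^{O(1)}\sqrt\rho$. So are $\rot f$ and $\rot u^0$. Moreover,
$\int_\T\rho\le Cr_0^2\log R$. Given $\ve>0$, we choose $\sigma$ small and use
the decomposition $f=(f-\mu u^0)+\mu u^0$. For $R\ge R_0(\ve)$ and all
$\mu\in[0,1]$ we obtain
\begin{equation}\label{unit}
\cN(f)+\sup_t\bigl(\|\rot f\|+\|\rot f\|_\infty\bigr)\le R^\ve .
\end{equation}

We return to arbitrary $L,\nu,\mu$. Put $\kappa=2\pi R/L$ and
$D=\mu L^2/\nu$. The scaling $u\mapsto\nu\kappa u(\kappa x,\nu\kappa^2t)$
takes the system on $\T$ with damping $\mu'=D/(2\pi R)^2$ to \eqref{NS} on
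$[0,L]^2$. It multiplies $\cN$ by $\kappa^2$. The disc $|k|\le1$ contains at
least $R^2$ modes.

Given a large $G$, let $R=\lfloor(G/4\pi^2)^{1/(2+\ve)}\rfloor\ge R_0$. If
$D\le(2\pi R)^2$, then $\mu'\le1$. The example above then has $G(f)\le G$, and
at least $R^2\ge cG^{1-\ve}$ modes of $u_+$ and $u_-$ coincide.

If $D>(2\pi R)^2$, let $j\ge2$ be the least integer with
$(2\pi jR_0)^2\ge D$. Take the example of period $2\pi R_0$ with damping
$\mu'=D/(2\pi jR_0)^2\in[1/4,1]$. Regard it as a solution on the torus of side
$2\pi jR_0$, and rescale that torus to $[0,L]^2$. By \eqref{unit},
\begin{equation}\label{tile}
G(f)\le\frac{L^2}{\mu\nu}\sup_t\|\rot f\|_\infty\le16R_0^\ve D ,
\end{equation}
while at least $(jR_0)^2\ge D/4\pi^2>R^2$ modes coincide. This completes the
proof of our main result.

\begin{theorem}\label{T:lower}
For every $\ve>0$ there are $c_\ve,C_\ve>0$ with the following property. Let
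$L,\nu>0$, $\mu\ge0$, and $G\ge C_\ve(1+\mu L^2/\nu)$. Then on the torus
$[0,L]^2$ there is a time-periodic force $f$, smooth in $x$ and with
$G(f)\le G$, for which \eqref{NS} has two time-periodic solutions $u_\pm$ such
that $\inf_t\|u_+-u_-\|>0$ and the first $\lfloor c_\ve G^{1-\ve}\rfloor$
Fourier modes of $u_+$ and $u_-$ coincide for all $t$.

Consequently, the exponent of $G$ in the bound for modes in
Theorem~\ref{T:upper} is optimal. For $\mu=0$, no bound of order
$(L^2\nu^{-2}\limsup\|f\|)^a$ with $a<1$ holds for the number of determining
modes.
\end{theorem}

\begin{remark}
By \eqref{tile}, the bound of \cite[Theorem 3.1]{IT} for modes is attained up
to a constant, for all large $D$, by forces with
$\|\rot f\|_\infty\le C\mu^2$.

The dimension of the attractor obeys the stronger estimate
$C\|\rot f\|L/(\mu\nu)$ \cite{IMT}. One might hope for the same bound for
modes, but for time-dependent forces it is false. Indeed, for $\mu'=1$ in
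\eqref{unit} this quantity is $O(R^{1+\ve})$, while $R^2$ modes are not
determining. The same example attains \eqref{L2} up to the factor $R^\ve$.
\end{remark}

\begin{remark}\label{R:open}
The following questions are not settled here.
\begin{enumerate}
\item Can the loss $G^{-\ve}$ be removed?
\item Does the lower bound hold for time-independent forces?
\item Does it hold for nodes?
\item What is the optimal bound in terms of $\|\rot f\|_\infty$ alone when
$\|\rot f\|_\infty\gg\mu^2$?
\end{enumerate}
\end{remark}

\section{Appendix. Auxiliary inequalities}\label{S:app}

\begin{lemma}\label{L:Agmon}
For the Dirichlet Laplacian in a plane domain, $c_\Omega\le\pi^{-1/2}$.
\end{lemma}

\begin{proof}
The kernel of $(a-\Delta)^{-1}$ is dominated by the kernel in the whole plane,
whose $L_2$ norm is $(4\pi a)^{-1/2}$. Hence
$\|\chi\|_\infty\le(4\pi a)^{-1/2}(a\|\chi\|+\|\Delta\chi\|)$. Take
$a=\|\Delta\chi\|/\|\chi\|$.
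\end{proof}

In the next lemma we use the notation of section~\ref{S:corr}. Operator norms
refer to the norm $\sup|g|/V$, and complex fields are regarded as pairs of real
ones.

\begin{lemma}\label{L:mult}
Let $V$ be $A$-slow, and let $X^{1-\sigma}\ge\Lambda^2A$, $A\ge1$.
\begin{enumerate}
\item[(a)] Let $a$ be supported in $|k|\le4$, with
$|\nabla^ja|\le a_0C^j(j!)^{1/(1-\sigma)}$. Then the kernel $\mathcal K$ on
$\mathbb R^2$ of the multiplier $a((k-\xi)/X)$ satisfies
$$
|\mathcal K(z)|\,V(z'-z)\le Ca_0X^2e^{-c(X|z|)^{1-\sigma}}V(z').
$$
In particular the multiplier has norm at most $Ca_0$. The same holds in one
variable, with $X$ in place of the prefactor $X^2$.
\item[(b)] If $|\nabla^jg|\le V$, then $|(1-P_X)g|\le C_jX^{-j}V$.
\item[(c)] The operator $\cG(1-P_X)$ has norm at most $C/X$.
\item[(d)] Let $Z\ge X$ and $|\xi|\asymp Y$, with $Z=o(Y)$. On functions with
spectrum within $3Z$ of $\xi$, replacing the spatial symbol of $\cG$ by its
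value at $k=\xi$, $\mu=0$ makes an error of norm at most $CZY^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integrate by parts $j$ times and optimize in $j$. This gives
$|\mathcal K(z)|\le Ca_0X^2e^{-2c(X|z|)^{1-\sigma}}$. The diameter of $\T$ is
less than $5R$, so
$$
\log\frac{V(z'-z)}{V(z')}\le A\min(|z|,5R)\le5\Lambda A|z|^{1-\sigma}
\le5\Lambda^{-1}(X|z|)^{1-\sigma}.
$$
For large $R$ this is at most $c(X|z|)^{1-\sigma}$.

(b) The kernel of $P_X$ has integral $1$ and vanishing moments of positive
order. Apply Taylor's formula and the bounds just proved.

(c) We have
$$
\widehat{\cG\tau}(k,t)=\int_0^\infty e^{-(\mu+|k|^2)s}\,m(k)\,
\widehat\tau(k,t-s)\,ds,
$$
where the matrix $m$ is homogeneous of degree one and analytic for $k\ne0$. Let
$X_l=2^lX$ and multiply the symbol by $\varkappa(k/2X_l)-\varkappa(k/X_l)$. By
Cauchy's estimates, the product satisfies the hypothesis of (a) at scale $X_l$
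with $a_0=CX_le^{-csX_l^2}$. Integrate in $s$ and sum over $l\ge0$.

(d) Multiply the difference of the two symbols by $\varkappa((k-\xi)/3Z)$. The
product satisfies the hypothesis of (a) at scale $3Z$ with
$a_0=CZe^{-csY^2}$. Integrate in $s$.
\end{proof}

\begin{lemma}\label{L:sub}
Under conditions {\rm(i)} and {\rm(ii)} of Proposition~\ref{P:corr}, at each
time the mean of $1-\Theta=\delta^2W^2/(|w^0|^2+\delta^2W^2)$ over any disc of
radius $1/X$ is at most $\delta+CB^{1/4}/X$.
\end{lemma}

\begin{proof}
Since $X=B^{10}$, the weight $W$ changes by at most a factor $2$ on the disc.
By (ii), at the centre some derivative $\partial_e^j$, $j\le4$, of a component
of $w^0$ in a direction $e$ has modulus at least $cW/B$. By (i) it changes by at
most $CB^6W/X=o(W/B)$ on the disc.

Let $E=\{|w^0|\le\delta^{1/2}W\}$. If $j=0$, then $E$ does not meet the disc.
Otherwise we use the sublevel set estimate \cite{CCW}: if $|g^{(j)}|\ge a$ on an
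interval, then $|\{|g|\le b\}|\le C_j(b/a)^{1/j}$. Applied on lines parallel to
$e$, it shows that the density of $E$ in the disc is at most
$CX(B\delta^{1/2})^{1/4}=CB^{1/4}/X$. Outside $E$ we have $1-\Theta\le\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCW} A. Carbery, M. Christ and J. Wright, Multidimensional van der
Corput and sublevel set estimates, \emph{J. Amer. Math. Soc.} \textbf{12}
(1999), 981--1015.

\bibitem{CD} A. Cheskidov and M. Dai, The number of degrees of freedom for the
2D Navier--Stokes equation: a connection with Kraichnan's theory of turbulence,
arXiv:2112.11606.

\bibitem{CFT} P. Constantin, C. Foias and R. Temam, On the dimension of the
attractors in two-dimensional turbulence, \emph{Physica D} \textbf{30} (1988),
284--296.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Dissipative continuous Euler
flows, \emph{Invent. Math.} \textbf{193} (2013), 377--407.

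\bibitem{FP} C. Foias and G. Prodi, Sur le comportement global des solutions
non-stationnaires des \'equations de Navier--Stokes en dimension 2,
\emph{Rend. Sem. Mat. Univ. Padova} \textbf{39} (1967), 1--34.

\bibitem{FT} C. Foias and R. Temam, Determination of the solutions of the
Navier--Stokes equations by a set of nodal values, \emph{Math. Comp.}
\textbf{43} (1984), 117--133.

\bibitem{FSS} U. Frisch, Z. S. She and P. L. Sulem, Large-scale flow driven by
the anisotropic kinetic alpha effect, \emph{Physica D} \textbf{28} (1987),
382--392.

\bibitem{Gol} K. K. Golovkin, Nonuniqueness of the solutions of certain boundary
problems for the equations of hydromechanics, \emph{USSR Comput. Math. Math.
Phys.} \textbf{4} (1964).

\bibitem{GN} R. C. Gunning and R. Narasimhan, Immersion of open Riemann
surfaces, \emph{Math. Ann.} \textbf{174} (1967), 103--108.

\bibitem{IMT} A. A. Ilyin, A. Miranville and E. S. Titi, Small viscosity sharp
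estimates for the global attractor of the 2-D damped-driven Navier--Stokes
equations, \emph{Commun. Math. Sci.} \textbf{2} (2004), 403--426.

\bibitem{IT} A. A. Ilyin and E. S. Titi, Sharp estimates for the number of
degrees of freedom for the damped-driven 2D Navier--Stokes equations,
arXiv:math/0507327.

\bibitem{IT2} A. A. Ilyin and E. S. Titi, On the domain of analyticity and small
scales for the solutions of the damped-driven 2D Navier--Stokes equations,
arXiv:math/0701530.

\bibitem{JL} D. Jerison and G. Lebeau, Nodal sets of sums of eigenfunctions, in
\emph{Harmonic Analysis and Partial Differential Equations}, Univ. Chicago
Press, 1999, 223--239.

\bibitem{JT} D. A. Jones and E. S. Titi, Upper bounds on the number of
determining modes, nodes, and volume elements for the Navier--Stokes equations,
\emph{Indiana Univ. Math. J.} \textbf{42} (1993), 875--887.

\bibitem{KISZ} A. Kostianko, A. Ilyin, D. Stone and S. Zelik, Multi-vortices and
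lower bounds on the attractor dimensions for 2D Navier--Stokes equations,
arXiv:2507.04645.

\bibitem{Liu} V. X. Liu, A sharp lower bound for the Hausdorff dimension of the
global attractors of the 2D Navier--Stokes equations, \emph{Comm. Math. Phys.}
\textbf{158} (1993), 327--339.

\bibitem{Mesh} V. Z. Meshkov, On the possible rate of decay at infinity of
solutions of second order partial differential equations, \emph{Math. USSR-Sb.}
\textbf{72} (1992), 343--361.

\end{thebibliography}

\end{document}
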